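\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}

\title{On the complexity of fully nonlinear path-dependent PDEs:\\ a phase transition at four derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

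\begin{document}
\maketitle

\begin{abstract}
We study the least cost at which a randomized algorithm can compute, with error $\eps$, one value of the solution to a fully nonlinear path-dependent PDE (PPDE). The nonlinearity is of class $C^{1,1}$ and may be degenerate and non-convex. The solution has $s>2$ bounded space derivatives, and no modulus of continuity is imposed in time or in the past of the path. We prove that the problem has a phase transition at $s=4$, and we find the exact exponent of the hard phase. For $s<4$, in every dimension $d\ge2$, the logarithm of the optimal cost is of order $\eps^{-(4-s)/(s-2)}$, up to a factor $\log(1/\eps)$. The cost is at most quasi-polynomial for $s=4$ and polynomial for $s>4$. The same threshold holds in dimension one, even for a single smooth and uniformly parabolic equation.
\end{abstract}

\section{Introduction}

The theorem of Barles and Souganidis \cite{BS} reduces the convergence of a numerical scheme for a fully nonlinear PDE to monotonicity, consistency and stability. Non-Markovian control problems, differential games and second order BSDEs lead instead to path-dependent PDEs \cite{Dupire,EKTZ}. The theorem was carried over to these equations by Zhang and Zhuo \cite{ZZ}, and by Ren and Tan \cite{RT} in a form which covers the usual schemes of control theory. Rates of convergence are known for smooth solutions \cite{ZZ} and for classes of control problems \cite{Dolinsky,Tan}.

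These results do not tell whether a PPDE can be solved at a reasonable cost. With time step $h$, a scheme lives on a non-recombining tree of depth $T/h$. Evaluating this tree takes a time exponential in a power of $1/\eps$, even when the solution is smooth. Zhang and Zhuo \cite{ZZ} left the search for efficient algorithms as an open problem, and the experiments in \cite{RT} concern equations which reduce to two state variables.

Monte Carlo methods are the natural candidates. For semilinear equations one has branching methods \cite{HTT} and, in the Markovian case, nonlinear Monte Carlo methods of polynomial cost \cite{HJKNW,Poly}. For equations which are nonlinear in the Hessian, the schemes of \cite{FTW,GZZ} are implemented by regression on the state space, and the nested method of \cite{Warin} is supported by experiments. In discrete time, Grill et al.\ \cite{Grill} showed that discounted control problems and games with a smooth Bellman operator have polynomial sample complexity; see also \cite{Dam}. Their bounds do not survive the continuous time limit, where both the number of steps and the curvature of the Bellman operator blow up.

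Our objective is to find out when the exponential cost belongs to the equation itself, and how large it then is. Suppose that the nonlinearity is $C^{1,1}$ and that the solution is $C^s$ in the space variable. Let $\Nc_s(\eps)$ be the least cost of a randomized algorithm with error $\eps$. We prove that $\Nc_s(\eps)$ is polynomial in $1/\eps$ if $s>4$, while for $d\ge2$
\[
\exp\Big(c\,\eps^{-\frac{4-s}{s-2}}\Big)\;\le\;\Nc_s(\eps)\;\le\;\exp\Big(C\,\eps^{-\frac{4-s}{s-2}}\log\frac1\eps\Big)\qquad\mbox{if }2<s<4 .
\]
The lower bound applies to all algorithms, monotone or not. We are not aware of an earlier determination of the threshold or of the exponent.

The case $s>4$ combines the recursive linearization of \cite{Grill} with smoothing in the spirit of Nash and Moser \cite{Moser}. The main work lies in the case $s<4$, where Newton's method loses accuracy at each step. For the upper bound we replace the tangent to the nonlinearity by an affine function obtained from a separation argument. It exists because of an inequality for monotone functions of matrices (Lemma \ref{lem:key}). For the lower bound we construct exact solutions forward in time, from a sequence of hidden signs. They start from the value $3\eps$ and yet, along any given path, end at exactly $0$ with overwhelming probability.

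Section \ref{sec:prelim} fixes the notation. Section \ref{sec:main} defines the computational problem, states the results and compares them with \cite{RT,ZZ}. Section \ref{sec:blocks} gives the two examples from which the hard problems are assembled. The theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Fix $T>0$ and $d\ge1$. We work in the setting of Dupire \cite{Dupire} and Cont and Fourni\'e \cite{CF}. Let $\Omega$ be the space of c\`adl\`ag paths from $[0,T]$ to $\R^d$, with the uniform norm. The set $\Theta:=[0,T]\times\Omega$ carries the pseudo-distance $|t-t'|+\|\om_{t\wedge\cdot}-\om'_{t'\wedge\cdot}\|$. All functionals are assumed to be jointly measurable, with the cylindrical $\sigma$-field on $\Omega$. A \emph{step path} is a piecewise constant path with finitely many jumps. For $x\in\R^d$ we put
\[
\om\oplus_t x:=\om_{t\wedge\cdot}+x\mathbf 1_{[t,T]}.
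\]
For $u:\Theta\to\R$, we denote by $\pa_tu(t,\om)$ the right derivative at $r=t$ of $r\mapsto u(r,\om_{t\wedge\cdot})$. The gradient and the Hessian at $x=0$ of $x\mapsto u(t,\om\oplus_tx)$ are denoted by $\pa_\om u(t,\om)$ and $\pa^2_{\om\om}u(t,\om)$. We write $\Dc u:=(u,\pa_\om u,\pa^2_{\om\om}u)$.

The space $\Sd$ of symmetric matrices has its usual order and the scalar product $a:\gamma=\Tr[a\gamma]$. Vectors, matrices and tensors carry the Euclidean norm. For $s>2$ we set
\[
\alpha:=s-2,\qquad q:=\frac{4-s}{s-2}.
\]
With $k:=\lceil s\rceil-1$, the norm $\|v\|_{C^s}$ of $v:\R^d\to\R$ is the maximum of the uniform norms of $v,Dv,\dots,D^kv$ and of the $(s-k)$-H\"older seminorm of $D^kv$. By the mean value theorem, for $\lambda\in(0,1]$,
\begin{equation}\label{eq:interp}
|D^jv|\le\lambda^{s-j}\ \mbox{ for }0\le j\le k+1\quad\Longrightarrow\quad\|v\|_{C^s}\le2 .
\end{equation}

\section{Complexity of PPDEs}\label{sec:main}

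\subsection{Definition of the computational problem}

For $G:\Theta\times\R\times\R^d\times\Sd\to\R$ and $\xi:\Omega\to\R$, we consider
\begin{equation}\label{eq:PPDE}
-\pa_tu(t,\om)-G\big(t,\om,\Dc u(t,\om)\big)=0\ \mbox{ on }[0,T)\times\Omega,\qquad u(T,\cdot)=\xi .
\end{equation}
A \emph{classical solution} is a continuous function on $\Theta$ which satisfies \eqref{eq:PPDE}, with $\pa_tu$ and $\Dc u$ continuous on $[0,T)\times\Omega$. The symbol $\nabla G$ stands for the gradient in the last three variables $(y,z,\gamma)$.

\begin{assum}\label{ass:class}
(i) The function $G$ is continuous, and non-decreasing in $\gamma$. For every $(t,\om)$ we have $|G(t,\om,0)|\le M$, and $\nabla G(t,\om,\cdot)$ exists, is bounded by $M$ and is $M$-Lipschitz.

\noindent(ii) PPDE \eqref{eq:PPDE} has a classical solution $u$ with $\|u(t,\om\oplus_t\cdot)\|_{C^s}\le M$ for all $(t,\om)\in\Theta$.
\end{assum}

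We denote by $\Cc_s(M)$ the class of problems $(G,\xi)$ which satisfy Assumption \ref{ass:class}.

\begin{defn}
An \emph{algorithm} knows $d,T,s,M$ and $\eps$. At unit cost, it may perform an elementary operation on real numbers, draw a uniform random number, append a jump to a stored path, or query $\xi$, $G$ or $\nabla G$ at one point. The queries may be adaptive. The algorithm has \emph{error} $\eps$ on a class of problems if, for each of them, its output is within $\eps$ of $u(0,0)$ with probability at least $3/4$. Its \emph{cost} is the supremum over the class of its expected cost. We let $\Nc_s(\eps)$ be the infimum of the costs of the algorithms with error $\eps$ on $\Cc_s(M)$.
\end{defn}

The upper bounds below apply to any solution as in Assumption \ref{ass:class} (ii). They show in particular that $u(0,0)$ is determined by $(G,\xi)$.

\subsection{Main results}

In both theorems $M_0$ is a constant depending only on $s$, and the condition $M\ge M_0$ is used only for the lower bounds.

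\begin{thm}\label{thm:main}
Let $s>2$ and $M\ge M_0$. There are constants $c,C>0$, depending on $d,T,s,M$, such that the following holds for all small $\eps$.
\begin{itemize}
\item[\rm(i)] If $s>4$, then $\Nc_s(\eps)\le C\eps^{-7(s-2)/(s-4)}$.
\item[\rm(ii)] If $s=4$, then $\Nc_s(\eps)\le\exp\big(C\log^2(1/\eps)\big)$.
\item[\rm(iii)] If $s<4$ and $d\ge2$, then
\[
\exp\big(c\,\eps^{-q}\big)\le\Nc_s(\eps)\le\exp\big(C\eps^{-q}\log(1/\eps)\big).
\]
The upper bound also holds for $d=1$. The lower bound holds even if $G$ depends only on $(t,\gamma)$, is convex in $\gamma$, and is known to the algorithm.
\end{itemize}
\end{thm}

The threshold is not caused by degeneracy, nor by the freedom to vary the equation.

\begin{thm}\label{thm:single}
Let $d=1$, $2<s<4$ and $M\ge M_0$. Let $H\in C^2(\R)$ be non-decreasing, with $|H'|,|H''|\le M$, $H(0)=0$ and $H''(0)\ne0$. There is $c>0$ such that, for small $\eps$, every algorithm with error $\eps$ on the problems of $\Cc_s(M)$ with $G=H(\gamma)$ has cost at least $\exp(c\,\eps^{-q/2})$.
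\end{thm}

For instance, the uniformly parabolic Bellman equation with $H(\gamma)=\gamma+\frac12(\sqrt{1+\gamma^2}-1)$ can be solved at polynomial cost for every $s>4$, and for no $s<4$.

\begin{rem}[Comparison with Ren and Tan \cite{RT} and Zhang and Zhuo \cite{ZZ}]
For $s\le4$, the natural consistency error of a monotone finite difference scheme is $h^{(s-2)/2}$. With this error, evaluating the tree costs $\exp(C\eps^{-2/(s-2)})=\exp(C\eps^{-q-1})$. By Theorem \ref{thm:main}, for $s<4$ and $d\ge2$ exactly one power of $1/\eps$ can be removed from the exponent. On the other hand, the convergence theorems of \cite{RT,ZZ} apply to viscosity solutions with no smoothness, which are not treated here.
\end{rem}

\begin{rem}\label{rem:lip}
The smoothness of $G$ is needed. If the Lipschitz condition on $\nabla G$ is dropped, then for $d\ge2$ and \emph{every} $s>2$ the cost is at least $\exp(c\,\eps^{-2/(s-2)})$. This is shown at the end of Section \ref{sec:lower}.
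\end{rem}

\begin{rem}
The exponent in Theorem \ref{thm:main} (i) does not depend on $d$, but the constant does, and we have optimized neither. Assumption \ref{ass:class} prescribes no modulus of continuity for $G$ or $\Dc u$ in time or in the past of the path. This makes the upper bounds more general. We do not claim that the lower bounds persist under further restrictions of this kind.
\end{rem}

\section{Examples of building blocks}\label{sec:blocks}

The hard problems are made of pairs of subsolutions with the same initial value at the origin. At the final time, one of the two, drawn at random, tends to be smaller than this value at every point.

\begin{defn}\label{def:block}
Let $H:\Sd\to\R$ be Lipschitz and non-decreasing, with $H(0)=0$. Let $E\in(0,1]$ and $n\ge1$. An \emph{$(E,n)$-block} for $H$, with \emph{duration} $\tau>0$ and \emph{gain} $\varrho\in(0,1]$, is a pair of smooth functions $W^\pm:[0,\tau]\times\R^d\to\R$ with $W^\pm(0,0)=0$ and the following properties. For all $y\in(0,6E]$ and $\chi,\kappa\in[0,1]$, the functions $v:=y\exp(\chi W^\pm/n)$ satisfy
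\begin{itemize}
\item[(a)] $v\le2y$ and $\|v(t,\cdot)\|_{C^s}\le M_0$;
\item[(b)] $\pa_tv+H(\kappa D^2v)\ge-v/(2\tau)$;
\item[(c)] $\pa_tv+H(D^2v)\ge0$ if $\chi=1$ and $y\ge E/4$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(d)] $\frac12\big(e^{W^+(\tau,x)}+e^{W^-(\tau,x)}\big)\le e^{-\varrho}$ for all $x\in\R^d$.
\end{itemize}
\end{defn}

The constant $M_0\ge12$ is chosen so that (a) holds in the next two propositions. In their proofs $\vartheta:=v/E$, and $\mathsf N$ is a standard Gaussian variable.

\subsection{A block for a given equation in dimension one}

\begin{prop}\label{prop:one}
Let $H$ be as in Theorem \ref{thm:single}, with $H''(0)>0$. There are $n_0,c,C>0$ such that for all $E\le1$ and $n\ge n_0$ there is an $(E,n)$-block for $H$ with
\[
\varrho\ge c\,(E/n)^{2\alpha/s},\qquad n\tau/\varrho\le C\big(E^{4-s}n^{2s-4}\big)^{1/s}.
\]
\end{prop}

\begin{proof}
Put $L:=(E/n)^{1/s}$ and $\eta:=L^\alpha$, which is small when $n_0$ is large. Let $a:=H'(0)\ge0$, and choose $c_0>0$ with $H(\gamma)\ge a\gamma+16c_0\gamma^2$ near $0$. Let $\theta:=c_1\eta$, with $c_1\in(0,1]$ to be fixed. On $[0,\theta]\times\R$ define
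\[
h_1(t,x):=e^{at}\cos x-1,\qquad h_2(t,x):=\E\Big[\psi^2\big(x+\sqrt{2a(\theta-t)}\,\mathsf N\big)\Big],
\]
where $\psi:=h_1(\theta,\cdot)$. Both functions solve $(\pa_t+a\pa^2_{xx})h=0$. Since $|\psi(x)|\le C(\theta+x^2)$, we have $h_2(0,0)\le C\theta^2$. We fix $c_1$ so that $h_2(0,0)\le\varrho:=c_0\eta\theta/4$.

Let $\varphi:\R\to[0,1]$ be smooth, with $\varphi(0)=1$ and with compact support in the set where $|\cos x|-|((\cos x-1)^2)''|\ge3/4$. Set
\[
w^\pm:=\pm h_1-h_2+h_2(0,0)+c_0\eta\Big((\theta-t)\varphi(x)-\theta+\frac t2\Big).
\]
Then $w^\pm(0,0)=0$. As $\eta\to0$, $w^\pm$ converges uniformly to $\pm(\cos x-1)-(\cos x-1)^2$, together with each derivative in $x$. For small $\eta$ we therefore have $(\pa^2_{xx}w^\pm)^2\ge\varphi/2$, and
\[
(\pa_t+a\pa^2_{xx})w^\pm=c_0\eta\big(\tfrac12-\varphi+a(\theta-t)\varphi''\big)\ge-c_0\eta\varphi .
\]

Let $W^\pm(t,x):=w^\pm(t/L^2,x/L)$ and $\tau:=\theta L^2$. Then $n\tau/\varrho=4nL^{4-s}/c_0$, which gives the stated bound. For large $n$ we have $y/2\le v\le2y$. The $j$-th derivative of $v-y$ in $x$ is bounded by $C_jEn^{-1}L^{-j}=C_jL^{s-j}$, where $C_j$ does not depend on $H$ once $\eta$ is small. So (a) follows from \eqref{eq:interp}. The left side of (b) is at least $-Cv/(nL^2)$, and $\tau\le L^2$, so (b) holds for large $n$.

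In the situation of (c), $\vartheta\in[\frac18,12]$, $\pa_tv=\vartheta\eta\,\pa_tw^\pm$ and $D^2v\ge\vartheta\eta\,\pa^2_{xx}w^\pm$. As $H$ is non-decreasing,
\[
\pa_tv+H(D^2v)\ge\vartheta\eta\Big(-c_0\eta\varphi+16c_0\vartheta\eta\,(\pa^2_{xx}w^\pm)^2\Big)\ge0 .
\]
Finally $w^\pm(\theta,\cdot)\le\pm\psi-\psi^2-\varrho$ and $\cosh\psi\le e^{\psi^2}$, which gives (d).
\end{proof}

\subsection{An anisotropic block in dimension two}

To reach the exponent $q$, we hide the sign in a mixed derivative and use different scales in the two directions. Let $g(r):=\sqrt{1+r^2}-1$. This function is even and convex, $|g'|,|g''|\le1$, and $g(r)/r$ increases on $(0,\infty)$.

\begin{prop}\label{prop:two}
Let $d\ge2$ and $s>2$. For $E\le1$ and $n\ge1$ put $\zeta:=E^{\alpha/s}$, $\eta:=(E/n)^{\alpha/s}$ and
\begin{equation}\label{eq:H}
H(\gamma):=\zeta\gamma_{11}+\eta\gamma_{22}+\zeta\eta\;g\big(\gamma_{12}/\sqrt{\zeta\eta}\big).
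\end{equation}
Then $H$ is convex and non-decreasing, $|\nabla H|\le2\zeta$, and $\nabla H$ is $1$-Lipschitz. There are constants $n_0,\varrho,C>0$ such that for $n\ge n_0$ there is an $(E,n)$-block for $H$ with gain $\varrho$ and
\[
n\tau/\varrho\le C\big(E^{4-s}n^{s-2}\big)^{1/s}.
\]
\end{prop}

\begin{proof}
Only two coordinates are used, so we take $d=2$. Let $H_0(\gamma):=\Tr\gamma+g(\gamma_{12})$. For $N\ge0$ we have $|N_{12}|\le\frac12\Tr N$, hence
\begin{equation}\label{eq:H0}
H_0(\gamma+N)\ge H_0(\gamma)+\tfrac12\Tr N .
\end{equation}
The function $H$ comes from $H_0$ by rescaling the coordinates, so it is non-decreasing. Its other properties are clear.

\medskip\noindent{\bf 1.}\quad Put $\vartheta_0:=e^{-10}/4$ and $c_0:=g(\vartheta_0)/(4\vartheta_0)<1$. Let $\psi\ge0$ be a smooth function which vanishes near $0$ and equals $r^2/c_0$ for $r^2\ge2c_0$. Define $h(t,r):=\E[\psi(r+\sqrt{2(\theta-t)}\,\mathsf N)]$ for $t\le\theta$. As $\theta\to0$ we have $h(0,0)=o(\theta)$. We fix $\theta\le1$ with $h(0,0)\le\varrho:=c_0\theta$, and set
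\[
w^\pm(t,x):=\pm x_1x_2-c_0x_2^2-h(t,x_1)+h(0,0)-2c_0t .
\]
Then $w^\pm(0,0)=0$, $\pa_tw^\pm+\Delta w^\pm=-4c_0$ and $\pa^2_{12}w^\pm=\pm1$. We can write
\[
w^\pm=-Q^\pm(x)+b(t,x_1),\qquad Q^\pm(x):=\frac{x_1^2}{c_0}\mp x_1x_2+c_0x_2^2\ge\frac{c_0}2|x|^2,
\]
where $b$ is bounded together with each of its derivatives. Since $|DQ^\pm|^2\ge2c_0Q^\pm$, it follows that
\begin{equation}\label{eq:grad}
|Dw^\pm|^2\ge-c_0w^\pm-C .
\end{equation}
Let $\ell:=E^{1/s}$, $L_1:=(E/n)^{1/s}$, $L_2:=\ell/\sqrt n$ and $\tau_1:=E/(n\zeta\eta)$. The block is
\[
W^\pm(t,x):=w^\pm\big(t/\tau_1,\,x_1/L_1,\,x_2/L_2\big),\qquad\tau:=\theta\tau_1 .
\]
The bound on $n\tau/\varrho$ follows from $n\tau_1=(E^{4-s}n^{s-2})^{1/s}$.

\medskip\noindent{\bf 2.}\quad Since $w^\pm\le C$, we have $v\le2y$ for large $n$. Write $v=v_1+v_1v_2$, where $v_1:=ye^{-\chi Q^\pm/n}$ and $v_2:=e^{\chi b/n}-1$ are evaluated at the rescaled point. The function $v_1/y$ is the Gaussian $e^{-Q^\pm}$ composed with a linear map of norm at most $1/\ell$, because $L_2\le L_1\le\ell$. So $|D^jv_1|\le C_j\ell^{s-j}$. The function $v_2$ does not depend on $x_2$, so $|D^jv_2|\le C_jn^{-1}L_1^{-j}$. Hence $|D^j(v_1v_2)|\le C_jL_1^{s-j}$, and (a) follows from \eqref{eq:interp}.

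A direct computation gives
\[
\pa_tv+H(\kappa D^2v)=\frac v{n\tau_1}\Big[\chi\,\pa_tw^\pm+\frac1\vartheta H_0(\kappa\vartheta\Gamma)\Big],\qquad
\Gamma:=\chi D^2w^\pm+\frac{\chi^2}nDw^\pm(Dw^\pm)^T .
\]
As $H_0\ge\Tr$, the bracket is at least $-C$. This gives (b) for large $n$. If $\chi=\kappa=1$, then by \eqref{eq:H0} the bracket is at least
\[
-4c_0+\frac{g(\vartheta)}\vartheta+\frac{|Dw^\pm|^2}{2n}.
\]
Let $y\ge E/4$. Where $w^\pm\ge-10n$ we have $\vartheta\ge\vartheta_0$, and the second term is at least $4c_0$. Elsewhere, by \eqref{eq:grad}, the third term is at least $5c_0-C/n\ge4c_0$. This proves (c).

If $x_1^2\le2c_0$, then $\cosh(x_1x_2)\le e^{x_1^2x_2^2/2}\le e^{c_0x_2^2}$. Otherwise $|x_1x_2|\le c_0x_2^2+\psi(x_1)$. In both cases the mean of $e^{w^+(\theta,x)}$ and $e^{w^-(\theta,x)}$ is at most $e^{h(0,0)-2c_0\theta}\le e^{-\varrho}$, which is (d).
\end{proof}

\section{Proofs}\label{sec:proofs}

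In Sections \ref{sec:lemmas}--\ref{sec:newton}, the constants $c,C,C_1,C_2$ depend only on $d,T,s,M$.

\subsection{Preliminary results}\label{sec:lemmas}

In the first two lemmas, $H:\R^d\times\Sd\to\R$ is non-decreasing in $\gamma$ and has an $M$-Lipschitz gradient, and $\Bc\subset\R^d\times\Sd$ is a closed ball of radius $\zeta>0$. We set $\delta(z,\gamma):=|z|+\lambda_{\max}(\gamma)^+$.

One would like to write $H$ on $\Bc$ as a monotone affine function plus a monotone function with Lipschitz constant $C\zeta$. For degenerate $H$ this may be impossible, because the kernel of $\nabla_\gamma H$ can rotate. The following inequality is our substitute.

\begin{lem}\label{lem:key}
Let $P,P'$ be independent random variables with finitely many values in $\Bc$. Suppose that $\E[P-P']=(0,-Q)$ with $Q\ge0$. Then
\[
\E[H(P)]-\E[H(P')]\le66\,dM\zeta\;\E[\delta(P-P')].
\]
\end{lem}

\begin{proof}
{\bf 1.}\quad Let $\eta:=\E[\delta(P-P')]$. Write $P-P'=(Z,\Gamma^+-\Gamma^-)$, where $\Gamma^\pm\ge0$ are the positive and negative parts of the matrix component. Put
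\[
S:=\E[\Gamma^-]=Q+\E[\Gamma^+],\qquad R:=Q^{1/2}S^{-1/2},\qquad N:=R\,\Gamma^-R^T\ge0,
\]
where $S^{-1/2}$ is a pseudo-inverse. Since $0\le Q\le S$, the matrix $R$ is a contraction and $RS^{1/2}=Q^{1/2}$. In particular $\E[N]=Q$. The square root is operator monotone, so $\Tr[S^{1/2}Q^{1/2}]\ge\Tr Q$. This gives the Powers--St{\o}rmer bound \cite{PS}
\[
\Tr\big[(I-R)S(I-R)^T\big]=|S^{1/2}-Q^{1/2}|^2\le\Tr[S-Q]\le d\eta .
\]
We have $\Gamma^--N=(I-R)\Gamma^-+R\,\Gamma^-(I-R)^T$ and $(\Gamma^-)^2\le2\zeta\,\Gamma^-$. Hence
\[
\E|\Gamma^--N|^2\le4\,\E|(I-R)\Gamma^-|^2\le8d\zeta\eta .
\]
Moreover $\E|Z|^2\le2\zeta\eta$ and $\E|\Gamma^+|^2\le2d\zeta\eta$. So $V:=P+(0,N)-P'$ satisfies
\begin{equation}\label{eq:V}
\E[V]=0,\qquad\E|V|^2\le22\,d\zeta\eta .
\end{equation}

\medskip\noindent{\bf 2.}\quad Let $\Sigma:=H(P+(0,N))-H(P)$. The function $F(p):=H(p+(0,N))-H(p)$ is nonnegative on the whole space and has a $2M$-Lipschitz gradient. Evaluating it at $P-\nabla F(P)/(2M)$ gives Glaeser's inequality \cite{Glaeser}, $|\nabla F(P)|^2\le4M\Sigma$. As $P+(0,N)=P'+V$, we obtain
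\[
|\nabla H(P')-\nabla H(P)|^2\le2M^2|V|^2+8M\Sigma .
\]
Let $\Xi:=\nabla H(P')-\E[\nabla H(P')]$. By independence, $\E|\Xi|^2\le\E|\nabla H(P')-\nabla H(P)|^2$. Using $\E[V]=0$ and Young's inequality,
\begin{align*}
\E[H(P)-H(P')]&=\E[H(P'+V)-H(P')]-\E[\Sigma]\\
&\le\E[\Xi\cdot V]+\tfrac M2\E|V|^2-\E[\Sigma]\\
&\le\tfrac1{8M}\E|\Xi|^2+\tfrac{5M}2\E|V|^2-\E[\Sigma]\;\le\;3M\,\E|V|^2 .
\end{align*}
The claim follows from \eqref{eq:V}.
\end{proof}

For $h>0$, fix an $h$-net of the unit sphere of $\R^d$ with at most $C(1+1/h)^d$ points. Let $(\phi_i)_{i\in\Ic}$ be the family made of the linear form $\phi_0:=0$ and of the forms $(z,\gamma)\mapsto z\cdot\nu$ and $(z,\gamma)\mapsto\frac12\nu^T\gamma\nu$, for $\nu$ in the net.

\begin{lem}\label{lem:sandwich}
Let $C_1:=198\,dM$. For any real numbers $(m_i)_{i\in\Ic}$, there is an affine function $A(z,\gamma)=f+b\cdot z+a:\gamma$ with $a\ge0$ such that $\underline H\le A\le\overline H$ on $\Bc$, where
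\begin{align*}
\underline H(p)&:=H(p)+C_1\zeta\Big(\min_i\{m_i-\phi_i(p)\}-2\zeta h\Big),\\
\overline H(p)&:=H(p)+C_1\zeta\Big(\max_i\{m_i-\phi_i(p)\}+2\zeta h\Big).
\end{align*}
\end{lem}

\begin{proof}
For $p,p'\in\Bc$ we have
\[
\tfrac13\delta(p-p')-2\zeta h\le\max_i\phi_i(p-p')\le\max_i\{m_i-\phi_i(p')\}-\min_i\{m_i-\phi_i(p)\}.
\]
So, for $P,P'$ as in Lemma \ref{lem:key},
\begin{equation}\label{eq:gap}
\E[\underline H(P)]-\E[\overline H(P')]\le-2C_1\zeta^2h<0 .
\end{equation}
Let $\mathcal K$ be the Minkowski difference of the convex hulls of the graphs of $\underline H$ and $\overline H$ over $\Bc$. It is compact and convex. By \eqref{eq:gap}, it does not meet the closed convex cone $\{(z,\gamma,r):z=0,\ \gamma\le0,\ r\ge0\}$. Hence some linear form $\lambda r-b\cdot z-a:\gamma$ is negative on $\mathcal K$ and nonnegative on the cone. The second property gives $a\ge0$ and $\lambda\ge0$. Since $\mathcal K$ contains a point with $(z,\gamma)=0$, we have $\lambda\neq0$, and we may take $\lambda=1$. Then
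\[
\max_{\Bc}\big(\underline H-b\cdot z-a:\gamma\big)<\min_{\Bc}\big(\overline H-b\cdot z-a:\gamma\big),
\]
and we choose $f$ between these two numbers.
\end{proof}

We next describe the simulation step, which is a Markov chain approximation in the spirit of Kushner and Dupuis \cite{KD}. Fix a problem in $\Cc_s(M)$. A \emph{rule} is a randomized procedure which, given $t<T$ and a step path $\om$, returns an affine function
\[
\Ab(y,z,\gamma)=f+\mu y+b\cdot z+a:\gamma,\qquad a=\sigma\sigma^T\ge0 .
\]
All calls to a procedure use fresh randomness. Given $(t,\om)$ and $\Lambda>0$, start from $X:=\om_{t\wedge\cdot}$, $\beta:=1$ and $I:=0$. At each successive point $r$ of a Poisson process of intensity $\Lambda$ on $(t,T)$, call the rule at $(r,X)$, draw $\varsigma$ uniformly in $\{-1,1\}^d$, and update in this order
\[
I\leftarrow I+\frac{\beta f}\Lambda,\qquad\beta\leftarrow\beta\Big(1+\frac\mu\Lambda\Big),\qquad X\leftarrow X\oplus_rx,\quad x:=\frac b\Lambda+\sqrt{\frac2\Lambda}\,\sigma\varsigma .
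\]
The resulting \emph{sample} is $Y:=\beta\,\xi(X)+I$.

\begin{lem}\label{lem:sample}
Suppose that $|f|,|\mu|,|b|,|a|\le B$ and $\mu\le\bar\mu$, where $1\le B\le\Lambda$ and $-B\le\bar\mu\le M$. Suppose that the output of the rule at any $(r,\om)$ satisfies
\[
\E\big|\Ab(\Dc u(r,\om))-G(r,\om,\Dc u(r,\om))\big|\le\rho(r).
\]
Then $\E[Y^2]\le CB^2$ and, with $\alpha':=\min(\alpha,2)$,
\[
|\E[Y]-u(t,\om)|\le\int_t^Te^{\bar\mu(r-t)}\Big(\rho(r)+CB^2\Lambda^{-\alpha'/2}\Big)dr .
\]
\end{lem}

\begin{proof}
Let $N_r$ be the number of Poisson points up to time $r$, and let $X^r,\beta_r,I_r$ be the current values. Then $0\le\beta_r\le(1+\bar\mu/\Lambda)^{N_r}$, so $\E[\beta_r]\le e^{\bar\mu(r-t)}$. The bound on $\E[Y^2]$ follows from $|Y|\le(1+M/\Lambda)^{N_T}(M+BN_T/\Lambda)$.

The process $\beta_ru(r,X^r)+I_r$ goes from $u(t,\om)$ to $Y$. Between the Poisson points the path is stopped. By \eqref{eq:PPDE}, the derivative of the process is then $-\beta_rG(r,X^r,\Dc u(r,X^r))$. Given $\Ab$, the increment $x$ satisfies
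\[
|x|\le C\sqrt{B/\Lambda},\qquad\E[x]=b/\Lambda,\qquad\big|\E[xx^T]-2a/\Lambda\big|+\big|\E[x^{\otimes3}]\big|\le CB^2/\Lambda^2 .
\]
Averaging over $\varsigma$ and using Taylor's formula, we get
\[
\Lambda\,\E\Big[\Big(1+\frac\mu\Lambda\Big)u(r,X\oplus_rx)-u(r,X)+\frac f\Lambda\Big]=\Ab(\Dc u(r,X))+O\big(B^2\Lambda^{-\alpha'/2}\big).
\]
The jump of the process at $r$ is $\beta_{r-}$ times the expression inside the expectation. The compensation formula for the Poisson process now gives the result.
\end{proof}

An \emph{estimator of accuracy $E$} is an algorithm $U$ such that $\Pb(|U(t,\om)-u(t,\om)|>E)\le1/4$ for every problem of $\Cc_s(M)$, every $t$ and every step path $\om$. Let $\Wc(E)\ge1$ be the infimum of the worst expected costs of such estimators. Then $\Wc$ is non-increasing, $\Nc_s\le\Wc$, and $\Wc(M)\le C$, as one sees by taking $U=0$.

By taking the median of $C\log(1/\pi)$ calls and truncating, we may assume that $U$ takes values in $[-M,M]$ and fails with probability at most $\pi\le1/4$. We call this the \emph{boosted} estimator.

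\begin{lem}\label{lem:jet}
Let $E\le M$. With $C$ calls to a boosted estimator of accuracy $E$, one can compute $\hat P=(\hat y,\hat z,\hat\gamma)$ with $|\hat P|\le2M$ and
\[
\Pb\big(|\hat P-\Dc u(t,\om)|>C_2E^{\alpha/s}\big)\le C\pi .
\]
\end{lem}

\begin{proof}
Fix a finite set $\mathcal X\subset\R^d$ which is unisolvent for the polynomials of degree at most $\lceil s\rceil-1$. Let $\ell:=(E/M)^{1/s}\le1$, and call the estimator at $(t,\om\oplus_t\ell x)$ for $x\in\mathcal X$. If no call fails, the answers differ by at most $CE$ from the values of the Taylor polynomial of $u(t,\om\oplus_t\cdot)$. The interpolating polynomial then gives the derivatives of order $j\le2$ with error at most $CE\ell^{-j}\le CE^{\alpha/s}$. Finally we project on the ball of radius $2M$, which contains $\Dc u(t,\om)$.
\end{proof}

\subsection{Proof of the upper bounds for $s\le4$}\label{sec:upper}

\begin{prop}\label{prop:half}
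Let $2<s\le4$ and $E\le M$. Then $\Wc(E/2)\le(2M/E)^{CE^{-q}}\,\Wc(E)$.
\end{prop}

Applying this with $E=2^{-j}M$ gives $\log\Wc(2^{-J}M)\le C+C\sum_{j<J}(j+1)2^{jq}$. The sum is at most $CJ2^{Jq}$ if $q>0$, and at most $J^2$ if $q=0$. This proves Theorem \ref{thm:main} (ii) and the upper bound in (iii).

\begin{proof}[Proof of Proposition \ref{prop:half}]
Let $U$ be an estimator of accuracy $E$. We call a quantity \emph{polynomial} if it is at most $(2M/E)^C$. With a small constant $\lambda>0$, to be fixed in Step 3, put
\[
\zeta:=C_2E^{\alpha/s},\qquad L:=\lambda E^{2/(\alpha s)},\qquad h:=L^\alpha,\qquad K:=C_1\zeta/L^2 .
\]
Then
\begin{equation}\label{eq:param}
\zeta L^\alpha=C_2\lambda^\alpha E,\qquad K=C_1C_2\lambda^{-2}E^{-q}.
\end{equation}
We take $\lambda$ so small that $L\le1$ and $K\ge M+1$ for all $E\le M$. Let $e_*:=\frac14Ee^{-(M+1)T}$ and
\[
e_n(t):=e_*e^{(M+1)(T-t)}+2^{-n}Ee^{(K+2M)(T-t)}.
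\]
We shall construct procedures $U_n$ with values in $[-M,M]$ such that
\begin{equation}\label{eq:induct}
\Pb\big(|U_n(t,\om)-u(t,\om)|>e_n(t)\big)\le\pi
\end{equation}
for all inputs, where $\pi\le1/4$ is fixed in Step 3. We let $U_0$ be the boosted version of $U$, and we now suppose that $U_n$ is given.

\medskip\noindent{\bf 1.}\quad We first define a rule at $(t,\om)$. Apply Lemma \ref{lem:jet} to $U_0$, and let $\Bc$ be the ball of radius $\zeta$ around $(\hat z,\hat\gamma)$. Write $w(x)$ for the result of a call to $U_n$ at $(t,\om\oplus_tx)$. Put $w_0:=w(0)$ and
\[
w_i:=w(L^2\nu)\ \mbox{ if }\phi_i=z\cdot\nu,\qquad w_i:=\frac{w(L\nu)+w(-L\nu)}2\ \mbox{ if }\phi_i=\tfrac12\nu^T\gamma\nu .
\]
We use Lemma \ref{lem:sandwich} with $H:=G(t,\om,w_0,\cdot,\cdot)$ and $m_i:=(w_i-w_0)/L^2$.

The affine function given by that lemma is bounded by $C/L^2$ on $\Bc$, so its coefficients are bounded by $C/(\zeta L^2)$. We search for it over a grid of bounded parameters $(f,b,\sigma)$, with $a=\sigma\sigma^T$. We test the two inequalities on a net of $\Bc$, with tolerance $\frac12\zeta L^\alpha$. All functions involved have polynomial Lipschitz constants. So grids of polynomial size are enough to find an affine $A$, with $a\ge0$ and polynomial coefficients, such that
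\begin{equation}\label{eq:A}
\underline H-\zeta L^\alpha\le A\le\overline H+\zeta L^\alpha\quad\mbox{on }\Bc .
\end{equation}
This search succeeds whether or not the calls have failed. The rule returns
\[
\Ab(y,z,\gamma):=A(z,\gamma)+K(w_0-y).
\]
Its coefficients have a polynomial bound $B$, and $\mu=\bar\mu=-K$.

\medskip\noindent{\bf 2.}\quad We estimate the residual of this rule. Outside an event of probability $C|\Ic|\pi$, the point $p:=(\pa_\om u,\pa^2_{\om\om}u)(t,\om)$ lies in $\Bc$ and all calls to $U_n$ have error at most $e_n(t)$. Assume that this is the case. Define $u_i$ like $w_i$, from the exact values of $u$, and let $\epsilon_i:=w_i-u_i$. Then $|\epsilon_i|\le e_n(t)$.

Since $s\le4$, Taylor's formula gives $|u_i-u_0-L^2\phi_i(p)|\le CL^s$; the cubic terms cancel in the symmetric averages. As $KL^s=C_1\zeta L^\alpha$, it follows that
\[
C_1\zeta\big(m_i-\phi_i(p)\big)=K(\epsilon_i-\epsilon_0)+O(\zeta L^\alpha).
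\]
By \eqref{eq:A},
\[
K\min_i\epsilon_i-C\zeta L^\alpha\le A(p)-H(p)+K\epsilon_0\le K\max_i\epsilon_i+C\zeta L^\alpha .
\]
Now $\Ab(\Dc u(t,\om))=A(p)+K\epsilon_0$ and $|H(p)-G(t,\om,\Dc u(t,\om))|\le M|\epsilon_0|$. On the exceptional event the residual is at most $CB$. So Lemma \ref{lem:sample} applies with
\[
\rho(t)=(K+M)e_n(t)+C\zeta L^\alpha+CB|\Ic|\pi,
\]
where the constant in front of $\zeta L^\alpha$ does not depend on $\lambda$.

\medskip\noindent{\bf 3.}\quad By \eqref{eq:param}, we can fix $\lambda$ so that $C\zeta L^\alpha\le e_*/8$. Next we choose $1/\pi$ and $\Lambda\ge B$ polynomial, with $CB|\Ic|\pi+CB^2\Lambda^{-\alpha/2}\le e_*/8$. These choices do not depend on $n$. Since $K\ge M+1$,
\begin{align*}
\int_t^Te^{-K(r-t)}(K+M)e_n(r)\,dr&\le\frac{K+M}{K+M+1}\,e_*e^{(M+1)(T-t)}+\frac{E}{2^{n+1}}e^{(K+2M)(T-t)}\\
&\le e_{n+1}(t)-\frac{e_*}{2K}.
\end{align*}
Lemma \ref{lem:sample} then gives $|\E[Y]-u(t,\om)|\le e_{n+1}(t)-e_*/(4K)$.

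Let $U_{n+1}(t,\om)$ be the mean of $\lceil CB^2K^2/(e_*^2\pi)\rceil$ independent samples, truncated to $[-M,M]$. By Chebyshev's inequality it satisfies \eqref{eq:induct}. On average it makes polynomially many calls to $U_n$ and $U_0$, and polynomially many other operations. So $U_n$ costs at most $(2M/E)^{C(n+1)}$ times as much as $U$. For $n=\lceil2+(K+2M)T/\log2\rceil\le CE^{-q}$ we have $e_n\le E/2$, which ends the proof.
\end{proof}

\subsection{Proof of the upper bound for $s>4$}\label{sec:newton}

Since $\Cc_s(M)\subset\Cc_4(M)$, Section \ref{sec:upper} shows that $\Wc(E)<\infty$ for all $E>0$. Let $\theta:=2\alpha/s>1$. Given an estimator of accuracy $E$, compute $\hat P$ by Lemma \ref{lem:jet} and use Newton's rule
\[
\Ab(P):=G(t,\om,\hat P)+\nabla G(t,\om,\hat P)\cdot(P-\hat P).
\]
Here $a=\nabla_\gamma G\ge0$, $B\le C$, $\bar\mu=M$, and the residual is at most $\rho=CE^\theta+C\pi$. Take $E=c\,\eps^{1/\theta}$, $\pi=c\,\eps$ and $\Lambda=C/\eps$, and average $C\eps^{-2}$ samples. By Lemma \ref{lem:sample}, this is an estimator of accuracy $\eps$. Thus
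\[
\Wc(\eps)\le C\eps^{-3}\log(1/\eps)\,\Wc(E),\qquad E=c\,\eps^{1/\theta}.
\]
Let $m:=7(s-2)/(s-4)$, so that $m(1-1/\theta)=7/2>3$. For $\eps$ below some $\eps_0$, we get $2\eps\le E\le M$ and $\eps^m\Wc(\eps)\le E^m\Wc(E)$. Iterating, $\eps^m\Wc(\eps)\le M^m\Wc(\eps_0)$. This proves Theorem \ref{thm:main} (i). \qed

\subsection{Proof of the lower bounds}\label{sec:lower}

We prove the lower bound of Theorem \ref{thm:main} (iii) and Theorem \ref{thm:single} together. In the second case we may assume $H''(0)>0$, after replacing $(u,H)$ by $(-u,-H(-\,\cdot))$ if necessary. As in the theory of second order BSDEs \cite{CSTV}, the solution is viewed as a forward process driven by the path.

\medskip\noindent{\bf 1.}\quad We first define the equation. For $j\ge0$ let
\[
E_j:=3\eps\,2^{-j},\qquad n_j:=(j+1)n_* .
\]
For Theorem \ref{thm:main}, let $n_*:=c\,\eps^{-q}$, and let $H_j$ be given by \eqref{eq:H} with $(E,n)=(E_j,n_j)$. For Theorem \ref{thm:single}, let $n_*:=c\,\eps^{-q/2}$ and $H_j:=H$. When $\eps$ is small, Propositions \ref{prop:two} and \ref{prop:one} provide an $(E_j,n_j)$-block for $H_j$, with duration $\tau_j$ and gain $\varrho_j$. Put $N_j:=\lceil4n_j/\varrho_j\rceil$. Because $s<4$, the series $\sum_jN_j\tau_j$ converges. In the two cases its sum is at most
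\[
C\big(\eps^{4-s}n_*^{s-2}\big)^{1/s}\qquad\mbox{and}\qquad C\big(\eps^{4-s}n_*^{2s-4}\big)^{1/s},
\]
respectively. We fix $c$ so small that $T_*:=2\sum_jN_j\tau_j<T$.

Divide $[0,T_*)$ into stage $0$, a pause, stage $1$, a pause, and so on. Stage $j$ consists of $N_j$ consecutive intervals of length $\tau_j$, and the following pause has length $N_j\tau_j$. Let $G(t,\cdot):=H_j$ on stage $j$, and interpolate linearly in $t$ during the pauses. For $t\ge T_*$, let $G(t,\cdot):=\lim_jH_j$, which is $0$ in the first case and $H$ in the second. Then $G(t,0)=0$, and $G$ satisfies Assumption \ref{ass:class} (i). In particular $(G,0)\in\Cc_s(M)$, with solution $0$.

\medskip\noindent{\bf 2.}\quad Attach a sign to each interval of each stage, and call $\mathbf s$ the sequence of signs. We construct a solution $u=u^{\mathbf s}$ with $u(0,\cdot)=3\eps$. It is constant in time during the pauses.

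Consider an interval $[t_0,t_0+\tau]$ of stage $j$, and drop the index $j$. Suppose that $Y:=u(t_0,\om)>0$ is already defined. Let $W$ be $W^+$ or $W^-$, according to the sign of the interval. Put
\[
\chi:=\min\big\{1,(3-Y/E)^+\big\},\qquad v(t,x;y):=y\exp\big(\chi W(t-t_0,x)/n\big).
\]
Let $\kappa$ be a smooth function with values in $[0,1]$ and compact support in $(t_0,t_0+\tau)$. We require that $\kappa=1$ on this interval, except on a set of measure at most $\tau\varrho/n$. Define
\[
X_t:=-\int_{t_0}^{t_0+\tau}\kappa'(r)\,\om_{r\wedge t}\,dr .
\]
Then $X_{t_0}=0$ and $\pa_tX=0$. Replacing $\om$ by $\om\oplus_tx$ adds $\kappa(t)x$ to $X_t$. We set $u(t,\om):=v(t,X_t;J_t)$, where
\begin{equation}\label{eq:J}
\frac{dJ_t}{dt}=-\frac{\big(\pa_tv+H(\kappa(t)^2D^2v)\big)(t,X_t;J_t)}{v(t,X_t;1)},\qquad J_{t_0}=Y .
\end{equation}
For a given path, the right side is Lipschitz in $J$ and vanishes at $J=0$. So there is a unique solution, which is positive and depends continuously on $(t,\om)$.

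Neither $Y$ nor $J_t$ changes when $\om$ is replaced by $\om\oplus_tx$, since both depend on the path only through time integrals. Therefore
\begin{equation}\label{eq:bump}
u(t,\om\oplus_tx)=v\big(t,X_t+\kappa(t)x;J_t\big).
\end{equation}
Hence $\pa^2_{\om\om}u=\kappa^2D^2v$, and \eqref{eq:J} says precisely that $\pa_tu+H(\pa^2_{\om\om}u)=0$. All derivatives of $u$ vanish near the ends of the interval, so the pieces form a classical solution on $[0,T_*)$.

If $Y\ge3E$, then $\chi=0$ and $u$ keeps the value $Y$, on this interval and on all later ones. If $Y<3E$, property (b) of Definition \ref{def:block} gives $J_t\le e^{1/2}Y<6E$. By (a) and \eqref{eq:bump}, we then have $u\le12E$ and $\|u(t,\om\oplus_t\cdot)\|_{C^s}\le M_0$.

Consequently, from the beginning of stage $j$ on, $u(\cdot,\om)$ is either constant or confined to $(0,12E_j]$. So $u(t,\cdot)$ converges uniformly as $t\uparrow T_*$. We call the limit $\xi^{\mathbf s}$, and we put $u(t,\cdot):=\xi^{\mathbf s}$ for $t\ge T_*$. By interpolation between the bounds $12E_j$ and $M_0$, the derivatives $\pa_\om u$ and $\pa^2_{\om\om}u$ tend uniformly to $0$ as $t\uparrow T_*$. By the equation, so does $\pa_tu$. All three vanish for $t\ge T_*$. Thus $(G,\xi^{\mathbf s})\in\Cc_s(M)$ for every $\mathbf s$.

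\medskip\noindent{\bf 3.}\quad Now let the signs be independent and uniform. We claim that, for small $\eps$,
\begin{equation}\label{eq:hide}
\Pb\big(\xi^{\mathbf s}(\om)\ne0\big)\le2^{-n_*/2}\qquad\mbox{for every }\om\in\Omega .
\end{equation}
Fix $\om$ and a stage, and drop the index $j$ again. Let $Y_0,\dots,Y_N$ be the values of $u$ at the endpoints of its intervals. Let $F_k:=W(\tau,X_{t_0+\tau})$, computed on the interval between $Y_k$ and $Y_{k+1}$. The point $X_{t_0+\tau}$ does not depend on the signs. So the $F_k$ are independent, and $\E[e^{F_k}]\le e^{-\varrho}$ by (d).

Suppose that $Y_k\le2E$, so that $\chi=1$. By (c), $\log\max(J_t,E/4)$ has a nonpositive derivative at almost every time where $\kappa=1$. By (b), its derivative is at most $1/(2\tau)$ at the other times. Hence
\[
Y_{k+1}\le\max(Y_k,E/4)\,\exp\big((F_k+\varrho/2)/n\big).
\]
Define $Z_0:=n\log4$ and $Z_{k+1}:=(Z_k+F_k+\varrho/2)^+$. Call the stage \emph{good} if $Z_k\le n\log8$ for all $k<N$ and $Z_N\le n\log2$. If the stage is good and $Y_0\le E$, an induction gives $Y_k\le\frac E4e^{Z_k/n}$ for all $k$. In particular $Y_N\le E/2$.

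We have $\E[e^{Z_{k+1}}]\le1+e^{-\varrho/2}\,\E[e^{Z_k}]$, and so
\[
\E[e^{Z_k}]\le4^ne^{-k\varrho/2}+4/\varrho .
\]
For $k=N$ the first term is at most $1$. By Markov's inequality, each of the $N+1\le6n/\varrho$ conditions for a good stage fails with probability at most $5\varrho^{-1}2^{-n}$.

If all stages are good, then $u\le E_j$ at the beginning of stage $j$ for every $j$, and so $\xi^{\mathbf s}(\om)=0$. In both cases $1/\varrho_j\le Cn_j/E_j$, because $2\alpha/s<1$. Therefore
\[
\Pb\big(\xi^{\mathbf s}(\om)\ne0\big)\le\sum_j30\,n_j\varrho_j^{-2}2^{-n_j}\le C\eps^{-2}n_*^3\sum_j(j+1)^34^j2^{-(j+1)n_*}.
\]
Since $n_*$ grows like a power of $1/\eps$, this proves \eqref{eq:hide}.

\medskip\noindent{\bf 4.}\quad We conclude by the usual comparison with the zero problem. Take an algorithm with error $\eps$ and cost $\Nc$, whose random numbers are independent of $\mathbf s$, and run it on $(G,0)$. The paths at which it queries the terminal condition do not depend on $\mathbf s$. By \eqref{eq:hide}, the probability that $\xi^{\mathbf s}$ is nonzero at one of them is at most $\Nc\,2^{-n_*/2}$. Outside this event, the algorithm gives the same output on $(G,0)$ and on $(G,\xi^{\mathbf s})$. This output cannot be within $\eps$ of both $0$ and $3\eps$. Hence
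\[
1\le\tfrac14+\tfrac14+\Nc\,2^{-n_*/2},
\]
that is, $\Nc\ge2^{n_*/2-1}$. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:single}. \qed

\medskip
To obtain Remark \ref{rem:lip}, use Proposition \ref{prop:two}, which holds for all $s>2$. Multiply $H_j$ by $2^{-j/s}E_j^{-\alpha/s}$, and divide the time scale of its block by the same factor. The gradient of the new $H_j$ is at most $2^{1-j/s}$, and the gain is still a constant. Moreover $N_j\tau_j\le C(2^jE_j^2n_j^{s-2})^{1/s}$. So the argument above applies with $n_*=c\,\eps^{-2/(s-2)}$.

\section{Conclusion}

For fully nonlinear PPDEs with a $C^{1,1}$ nonlinearity, four space derivatives separate polynomial from stretched exponential cost. Above this threshold, the tree of a monotone scheme need not be explored. Below it, no algorithm avoids the exponential cost, and the exact exponent is $(4-s)/(s-2)$ in every dimension $d\ge2$.

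We have not decided whether the cost is polynomial at $s=4$, nor whether the logarithm in Theorem \ref{thm:main} (iii) is necessary. For $d=1$, our results place the exponent between $q/2$ and $q$.

\end{document}
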